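# MULTIVARIATE FUNCTION ESTIMATION WITH AN UNKNOWN SYMMETRY GROUP

Claude

*Autonomous unpublished manuscript*

A regression function on a compact Riemannian manifold is invariant under an unknown closed subgroup of a group of $d\times d$ orthogonal matrices. We determine the cost of not knowing the subgroup. Up to a logarithm, it equals the cost of estimating $d^2$ additional parameters. For general convex function classes and arbitrary designs, one estimator matches the known-group minimax risk for all subgroups at once, apart from this cost. A hierarchical Bayes estimator satisfies a corresponding oracle inequality, which also covers approximate symmetry. The constants are free of the dimension, and a matching lower bound is given. The results rest on a counting theorem: the set of all closed subgroups of $O(d)$ has $\epsilon$-entropy at most $Cd^2\log(d/\epsilon)$, essentially that of $O(d)$ itself. High-dimensional spheres are treated as an application.

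**1. Introduction.** This paper asks how many observations are needed to take advantage of a symmetry that nobody has specified. The candidates are all closed subgroups, finite or continuous, of a group of $d\times d$ orthogonal matrices acting on the domain. We show that about $d^2$ observations suffice beyond those needed when the subgroup is known, and that this order cannot be lowered.

Tests for a given symmetry on a manifold go back at least to Jupp and Spurr [15]. Angers and Kim [2] argued that testing and estimation should be combined through a prior. They fixed a subgroup of the isometry group, split each eigenspace of the Laplacian into an invariant part and its complement, and let the posterior weigh the invariant model against the general one. The subgroup has to be supplied by the statistician. Their risk bound concerns a diffuse limit in which no symmetry is used.

Much has since been learned about Bayesian rates on manifolds, see [8], and about the gain from a known group. Bietti, Venturi and Bruna [4], Mei, Misiakiewicz and Montanari [20] and Tahmasebi and Jegelka [24] show that this gain is governed by the number of invariant eigenfunctions. In high dimensions that number can be smaller than the total by many orders of magnitude.

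For an unknown group, the closest work is by Christie and Aston [9]. They put a metric on the set of closed subgroups, select one by minimizing an empirical error, and recover the exponent of the known-group rate over Hölder classes. Their domain is fixed, and the dependence of the constants on its dimension is not quantified. Soleymani, Tahmasebi, Jaillet and Jegelka [22] give an efficient algorithm for subgroups of bounded index in a known finite group. Bayesian selection within particular families of symmetries is studied in [12, 27]. These results leave open whether, in high dimensions, a search through all symmetries uses up the gain.

The difficulty is that the closed subgroups of $O(d)$ have no usable classification. They form infinitely many conjugacy classes, and every compact Lie group occurs once $d$ is large. We prove that they are nevertheless few in the sense of metric entropy: at fine scales, all of them together have the entropy of a single large conjugacy class, up to a constant factor. This is a continuous analogue of Pyber's theorem [21] that the symmetric group on $d$ letters has at most $e^{Cd^2}$ subgroups. Earlier entropy bounds, such as those of Szarek [23] and Breuillard and Pisier [6], concern one group or homogeneous space at a time.

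Section 2 fixes notation. Section 3 states the counting theorem, the adaptation theorem and the lower bounds. Section 4 constructs a prior on symmetry groups, and Section 5 bounds the risk of its posterior. Section 6 specializes to spheres. Proofs are in Section 7, and the published results they use are stated in the Appendix.

**2. Notation.** Let $\mathbb M$ be a compact connected Riemannian manifold without boundary. Let $\mathbb G$ be a closed subgroup of $O(d)$, $d\ge2$, that acts smoothly on $\mathbb M$ by isometries. The full isometry group is a compact Lie group, so it has this form for some $d$.

EXAMPLE 2.1. The group $O(d)$ acts on the sphere $S^{d-1}$ and on the Stiefel and Grassmann manifolds of $\mathbb R^d$. The group $SO(p)\times SO(p)$ acts on $SO(p)$, with $d=2p$. The torus $(\mathbb R/\mathbb Z)^p$, viewed as a group of $p$ planar rotations, acts on itself, again with $d=2p$.

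We observe
$$y_i=f_0(x_i)+\varepsilon_i,\qquad i=1,\dots,n,$$
where $|f_0|\le1$, the $x_i$ have law $\mu$, the $\varepsilon_i$ have law $N(0,\sigma^2)$ with $\sigma$ known, and all these variables are independent. Except in Theorem 3.3, $\mu$ is the normalized volume. The norm of $\mathcal L^2(\mu)$ is $\|\cdot\|$, and $[t]=\max(-1,\min(t,1))$.

Let $\rho$ be the Hausdorff distance between compact sets of matrices, based on the operator norm $\|\cdot\|_{\rm op}$. Let $\mathrm{Sub}(\mathbb G)$ be the set of closed subgroups of $\mathbb G$. An $\epsilon$-net is a subset of $\mathrm{Sub}(\mathbb G)$ that comes within $\epsilon$ of every member, and $N(\mathbb G,\epsilon)$ is the least size of such a net. For $H\in\mathrm{Sub}(\mathbb G)$, put $P_Hf(x)=\int_Hf(hx)\,dh$, using Haar probability measure. The $H$-invariant members of a class $\mathcal F$ form the class $\mathcal F^H$.

Let $0=\lambda_0<\lambda_1<\cdots$ be the eigenvalues of the Laplace–Beltrami operator, with eigenspaces $\mathcal E_k$. Put
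$$V_K=\mathcal E_0\oplus\cdots\oplus\mathcal E_K,\qquad D(K,H)=\dim V_K^H,$$
and let $P_{K,H}$ be the orthogonal projection onto $V_K^H$. Since $\mathbb G$ acts smoothly on $V_K$, there is a least $\ell_K\ge K$ with
$$\|v\circ g-v\|\le\ell_K\|g-I\|_{\rm op}\|v\|,\qquad v\in V_K,\ g\in\mathbb G.\tag{2.1}$$

EXAMPLE 2.2. On $S^{d-1}$ we have $\lambda_k=k(k+d-2)$, and $V_K$ consists of the polynomials of degree at most $K$. As $\mathcal E_k$ is a subrepresentation of $(\mathbb R^d)^{\otimes k}$, we have $\ell_K=K$.

The letters $C,c$ denote positive constants that may change from line to line. They depend at most on $\sigma$, and are absolute in statements about groups. We write $a\ll b$ for $a\le Cb$, and $a\asymp b$ when also $b\ll a$. In particular, no hidden constant depends on $\mathbb M$, $d$ or $H$.

**3. Nonparametric regression with unknown symmetry.**

3.1. *Counting symmetry groups.* The basic result is stated for the unitary group, which contains $O(d)$.

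THEOREM 3.1. *Let $d\ge2$, let $\mathbb G$ be a closed subgroup of $U(d)$, and let $0<\epsilon\le1$. Then*
$$\log N(\mathbb G,\epsilon)\le Cd^2\log(d/\epsilon).$$
*If $d\ge4$ and $\mathbb G\supset O(d)$, then $\log N(\mathbb G,\epsilon)\ge cd^2\log(c/\epsilon)$.*

The two bounds have the same order when $\epsilon\le c/d$. We do not know whether $\log d$ can be removed at coarser scales.

REMARK 3.2. Listing generators is too expensive, since the group of sign changes needs $d$ of them, each with $d^2$ entries. If only the action on one finite-dimensional space $V$ matters, about $\log\dim V$ random elements can stand in for the group, by the argument of Alon and Roichman [1]; see also [25]. That route is efficient for polynomials of bounded degree, but again loses a factor $d$ at degrees of order $d$. Our proof uses the structure of linear groups. Through (A.1)–(A.3), it relies on the classification of finite simple groups.

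3.2. *Adaptation.* Let $\mathcal F$ be a nonempty class of continuous functions $\mathbb M\to[-1,1]$. Call it *admissible with constant* $L\ge1$ if it is convex, uniformly closed, stable under $\mathbb G$, and
$$|f(gx)-f(x)|\le L\|g-I\|_{\rm op},\qquad f\in\mathcal F,\ g\in\mathbb G,\ x\in\mathbb M.\tag{3.1}$$
Bounded Lipschitz balls and bounded polynomials of a given degree are examples. Fix any family $\mathcal D$ of design distributions, and define the minimax risk
$$\mathcal R_n(\mathcal F)=\inf_{\hat f}\ \sup_{\mu\in\mathcal D}\ \sup_{f_0\in\mathcal F}\mathbb E\|\hat f-f_0\|^2.$$
Thus $\mathcal R_n(\mathcal F^H)$ is the best risk available to a statistician who is told $H$.

THEOREM 3.3. *Let $\mathcal F$ be admissible with constant $L$, and let $1\le m<n$. There is one estimator $\tilde f$ such that, for every $H\in\mathrm{Sub}(\mathbb G)$, every $f_0\in\mathcal F^H$ and every $\mu\in\mathcal D$,*
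$$\mathbb E\|\tilde f-f_0\|^2\le\mathcal R_{n-m}(\mathcal F^H)+C\,\frac{d^2\log(dLn)}{m}.$$

REMARK 3.4. Suppose that $n_0$ observations give risk $\eta\le1$ when $H$ is known. Then
$$n_0+C\eta^{-1}d^2\log(dLn_0/\eta)$$
observations give risk $2\eta$ when it is not. If (3.1) holds only with $\|g-I\|_{\rm op}^\alpha$ for some $0<\alpha<1$, the same proof gives the theorem with $C/\alpha$ in place of $C$.

3.3. *Minimaxity.* For $m\asymp n$ and $d,L$ at most polynomial in $n$, the additional term has order $d^2\log n/n$. Part (a) below shows that $d^2$ observations are needed on the sphere. Part (b) shows that the logarithm is needed in general.

THEOREM 3.5. *Let the design be uniform, and let $d$ be a sufficiently large multiple of $4$.*

(a) *On $S^{d-1}$, let $\mathcal F$ consist of the functions bounded by $1$ with Euclidean Lipschitz constant at most $\sqrt d$. Let $\mathcal H$ be the set of conjugates of $O(d/2)\times O(d/2)$ in $O(d)$. For all $n$,*
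$$\sup_{H\in\mathcal H}\mathcal R_n(\mathcal F^H)\ll n^{-1/2},\qquad \mathcal R_n\Big(\bigcup_{H\in\mathcal H}\mathcal F^H\Big)\gg\min\Big(1,\frac{d^2}n\Big).$$

(b) *Let $\mathbb M=\mathbb G=(\mathbb R/\mathbb Z)^{d/2}$ and $n\ge d^4$. There are an admissible class $\mathcal F$ with $L=n^2$ and a family $\mathcal H$ of closed subgroups such that*
$$\sup_{H\in\mathcal H}\mathcal R_n(\mathcal F^H)\ll\frac dn,\qquad \mathcal R_n\Big(\bigcup_{H\in\mathcal H}\mathcal F^H\Big)\asymp\frac{d^2\log n}n.$$

**4. Bayesian modeling of the symmetry group.** The estimator of Theorem 3.3 depends on $\mathcal F$ and splits the sample. A Bayesian treatment needs neither a class nor a split. We use Gaussian coefficients on invariant eigenfunctions, as in [2], and make the group a hyperparameter.

4.1. *The prior.* Let $n\ge3$. For each $K\ge1$, fix a $1/(n\ell_K)$-net $\mathcal N_K$ of least size. First draw a pair $(K,H)$, $H\in\mathcal N_K$, with probability proportional to
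$$w(K,H)=K^{-4}\,|\mathcal N_K|^{-2}\,n^{-6D(K,H)}.\tag{4.1}$$
Then take an orthonormal basis $\phi_1,\dots,\phi_D$ of $V_K^H$, and set
$$f=\Big[\sum_{j=1}^D\gamma_j\phi_j\Big],\qquad\gamma\sim N(0,\sigma^2I_D).\tag{4.2}$$
The clipping expresses the bound on $f_0$ and preserves $H$-invariance.

4.2. *The posterior.* Let $\Pi_n$ be the ordinary posterior law of $(K,H,f)$. It weights each pair $(K,H)$ by $w(K,H)$ times the marginal likelihood of model (4.2). The hierarchical Bayes estimator
$$f_{\rm hb}=\int f\,d\Pi_n$$
is therefore an average of invariant estimators. It extends the two-component average of [2] to a net of all symmetry groups.

**5. Frequentist properties of the posterior.** The next theorem assumes neither smoothness nor exact invariance.

THEOREM 5.1. *For every measurable $f_0:\mathbb M\to[-1,1]$ and $n\ge3$,*
$$\mathbb E\int\Big\{\|f-f_0\|^2+\frac{D(K,H)\log n}{n}\Big\}\,d\Pi_n\ll r_n(f_0),$$
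*where*
$$r_n(f_0)=\inf_{K\ge1}\ \inf_{H\in\mathrm{Sub}(\mathbb G)}\Big\{\|f_0-P_{K,H}f_0\|^2+\frac{D(K,H)\log n+d^2\log(dn\ell_K)}{n}\Big\}.$$
*In particular, $\mathbb E\|f_{\rm hb}-f_0\|^2\ll r_n(f_0)$.*

The infimum runs over all closed subgroups, including those that receive no prior mass. Unlike Theorem 3.3, this bound has a factor $\log n$ in its known-group term.

REMARK 5.2. The posterior also finds a symmetry. A draw $f$ is invariant under the group $H$ drawn with it, so $\|f_0-P_Hf_0\|\le\|f_0-f\|$. Hence that group is an approximate symmetry of $f_0$, and the theorem bounds the dimension of its model as well.

**6. Application to high-dimensional directional data.** Take $\mathbb M=S^{d-1}$ and $\mathbb G=O(d)$. Suppose that $f_0$ is $H$-invariant and that its components $f_{0,k}\in\mathcal E_k$ satisfy
$$\sum_k\lambda_k^s\|f_{0,k}\|^2\le d^s\tag{6.1}$$
for some $s>0$. Since $\lambda_{K+1}\ge Kd$, Theorem 5.1 gives
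$$\mathbb E\|f_{\rm hb}-f_0\|^2\ll\inf_{K\ge1}\Big\{K^{-s}+\frac{D(K,H)\log n+d^2\log(dnK)}n\Big\}.\tag{6.2}$$

For the trivial group, $D(K,H)\ge\binom dK$. For the groups in Table 1, the classical descriptions of invariant polynomials give bounds free of $d$. The third and fourth rows count integer partitions, and the last two count multigraphs.

TABLE 1. *Dimensions of invariant models*

| Structure of $f_0$ | Group | Bound on $D(K,H)$ |
|---|---|---|
| Function of $k$ indices | $O(d-k)$ | $\binom{K+k}k$ |
| Function of the norms of two blocks | $O(p)\times O(d-p)$ | $K+1$ |
| Exchangeable in the coordinates | $S_d$ | $2^K$ |
| Spectral function of a symmetric matrix | $O(p)$, $d=p(p+1)/2$ | $2^K$ |
| Function of an unlabeled weighted graph | $S_p$, $d=p(p-1)/2$ | $(2K)^{2K}$ |
| Function of an unlabeled, unoriented point cloud | $O(3)\times S_p$, $d=3p$ | $(2K)^{2K}$ |

Fix $s$ and $k$. By (6.2), the risk tends to zero uniformly over these structures, each in an arbitrary orthonormal frame, as soon as $n/(d^2\log n)\to\infty$. The estimator is not told the structure, the frame or $s$, and the table plays no part in its construction.

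The functions in Theorem 3.5(a) satisfy (6.1) with $s=1$, and their groups appear in the second row. Hence no estimator is uniformly consistent while $n/d^2$ stays bounded. Up to a logarithm, the threshold is $n=d^2$.

These are statistical guarantees. The nets have size exponential in $d^2$, and we make no claim of efficient computation.

**7. Proofs.**

7.1. *Proof of Theorem* 3.1. The main task is to handle finite groups. Following the plan of Pyber [21], we place each of them in one of a few larger groups and count inside these. Our larger groups are finite extensions of tori. We describe a subgroup of such an extension by its intersection with the torus, its image and a cohomology class, as is customary in subgroup growth [18]. The intersection has infinitely many possibilities, so it must be rounded in a way that respects the group action.

Conjugacy always refers to the ambient unitary group. Equivalent unitary representations are unitarily equivalent, and so have conjugate images.

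Let $Z$ denote the scalar unitary matrices. Call $\Gamma\le U(m)$ *almost finite* if it contains $Z$ with finite index. Then $\Gamma=Z(\Gamma\cap SU(m))$, and $\Gamma\cap SU(m)$ is finite. Call $\Gamma$ *primitive* if $\mathbb C^m$ is not a direct sum of two or more nonzero subspaces permuted by $\Gamma$. A primitive group is irreducible, and every group containing it is primitive. By (A.1), a primitive almost finite group satisfies
$$|\Gamma/Z|\le J(m):=(2m)^{C_0m}\tag{7.1}$$
for an absolute constant $C_0$.

LEMMA 7.1. *There is a list $\mathcal P_m$ of at most $(2m)^{Cm}$ primitive almost finite subgroups of $U(m)$ such that every primitive almost finite subgroup is conjugate to a subgroup of one of them.*

PROOF. The case $m=1$ is trivial. Call $B\le U(u)$, $u\ge2$, *basic* if it is irreducible and almost finite, and if $B/Z\cong X^b$ for a simple group $X$ with $|X|^b\le J(u)$.

We first count basic groups up to conjugacy. By (A.2), there are at most $2J(u)^2$ choices of $Y=X^b$. The group $B$ is determined by an irreducible projective representation of $Y$. Each class in $H^2(Y,U(1))$ carries at most $|Y|$ of these, because the twisted group algebra has dimension $|Y|$.

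If $X$ is nonabelian, (A.2) gives $|H^2(Y,U(1))|\le|Y|$. Suppose instead that $X$ has prime order $p$. By Schur's lemma, a nonscalar $g\in B$ fails to commute with some $h\in B$. Then $hgh^{-1}=\zeta g$ with $\zeta\ne1$, so $\operatorname{tr}g=0$. Character orthogonality gives $p^b=u^2$, and hence
$$|H^2(Y,U(1))|=p^{b(b-1)/2}\le u^b\le u^{2u}.$$
In all, there are at most $(2u)^{Cu}$ classes of basic groups. Fix a representative of each.

The normalizer $\widehat B$ of a basic group in $U(u)$ is almost finite. Indeed, it acts by conjugation on the finite group $B\cap SU(u)$, with kernel $Z$.

Now let $\Gamma\le U(m)$ be primitive and almost finite. We apply the standard tensor decomposition of Clifford theory. Choose $Z<B_0\le\Gamma$ with $B_0/Z$ minimal normal in $\Gamma/Z$, so that $B_0/Z$ is a power of a simple group. The isotypic components of $B_0$ are permuted by $\Gamma$, so there is only one. After conjugation,
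$$\mathbb C^m=\mathbb C^u\otimes\mathbb C^{m/u},\qquad B_0=B\otimes I,$$
with $B$ irreducible and $u\ge2$.

Each $g\in\Gamma$ normalizes the algebra $M_u(\mathbb C)\otimes I$ spanned by $B_0$. Since $*$-automorphisms of $M_u(\mathbb C)$ are inner, $g=g_1\otimes g_2$ with unitary factors that are unique up to scalars. The possible factors form almost finite groups $\Gamma_1$ and $\Gamma_2$. Both are primitive, since a decomposition permuted by either would give one permuted by $\Gamma$. We have $B\le\Gamma_1\le\widehat B$, so $B$ is basic by (7.1).

Repeating the argument with $\Gamma_2$, we conjugate $\Gamma$ into
$$\widehat B_1\otimes\cdots\otimes\widehat B_t,\qquad u_1\cdots u_t=m,\quad u_i\ge2,$$
where each $B_i\le U(u_i)$ is one of our representatives. This product is almost finite, and is primitive because it contains a conjugate of $\Gamma$. Let $\mathcal P_m$ consist of the primitive products of this form. Since $\sum u_i\le m$, there are at most $2^m$ sequences $(u_i)$, and at most $(2m)^{Cm}$ products for each. $\square$

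LEMMA 7.2. *There is a list of at most $(2d)^{Cd}$ closed groups $W\le U(d)$ such that every finite subgroup of $U(d)$ is conjugate into one of them. Each $W$ permutes the summands of an orthogonal decomposition of $\mathbb C^d$ into $t\le d$ blocks. It contains the torus $T=U(1)^t$ of matrices that are scalar on each block, and $|W/T|\le(2d)^{Cd}$.*

PROOF. Split the representation of the finite group into irreducibles. The $j$th is induced from a primitive representation, of degree $m_j$, of a subgroup of index $k_j$; see [13], Chapter 5. Here $\sum m_jk_j=d$. Adjoin scalars to each primitive image and apply Lemma 7.1. The block form of an induced representation then shows that the group is conjugate into
$$W=\prod_j\Gamma_j\wr S_{k_j},\qquad\Gamma_j\in\mathcal P_{m_j}.$$
Here $\Gamma\wr S_k$ consists of the $k\times k$ block permutation matrices whose nonzero blocks lie in $\Gamma$.

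There are at most $4^d$ sequences $(m_j,k_j)$, and at most $(2d)^{Cd}$ choices of the $\Gamma_j$ for each. Finally,
$$|W/T|\le\prod_jJ(m_j)^{k_j}k_j!\le(2d)^{C_0d}\,d!.\qquad\square$$

Write $T$ additively as $(\mathbb R/\mathbb Z)^t$. For a closed subgroup $A$, let $A^\perp\le\mathbb Z^t$ be its annihilator. For an integer $R\ge1$, define
$$A_R=\{x\in T:\ \xi\cdot x=0\text{ for all }\xi\in A^\perp\cap[-R,R]^t\}.$$
This closed group contains $A$. It is preserved by every permutation of coordinates that preserves $A$.

LEMMA 7.3. *We have $\rho(A,A_R)\le4\pi t/R$. As $A$ varies, $A_R$ takes at most $(3tR)^{t^2}$ values.*

PROOF. The Fejér kernel of degree $R$ is a probability density on $[-1/2,1/2]$, bounded at $y$ by $1/(4(R+1)y^2)$. Let $\Phi$ be its $t$-fold product, let $\delta=t/R$, and let $\Omega$ be the image of $[-\delta,\delta]^t$ in $T$. The mass of $\Phi$ outside $\Omega$ is at most $t/(2(R+1)\delta)<1/2$.

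The density $\Phi_A(y)=\int_A\Phi(y-a)\,da$ therefore gives mass greater than $1/2$ to $A+\Omega$. Its frequencies lie in $A^\perp\cap[-R,R]^t$, so it is invariant under every $x\in A_R$. Hence $x+A+\Omega$ meets $A+\Omega$. Thus $x$ differs from an element of $A$ by at most $2\delta$ in each coordinate, and so by at most $4\pi\delta$ in operator norm.

For the count, $A_R$ is determined by the lattice $\Lambda$ generated by $A^\perp\cap[-R,R]^t$. Choose a maximal independent set $v_1,\dots,v_k$ among these generators. Let $w_i\in\Lambda\cap\operatorname{span}(v_1,\dots,v_i)$ have the least positive $v_i$-coordinate, which is at most $1$. Subtract integer multiples of $v_1,\dots,v_{i-1}$ to bring its other coordinates into $[0,1)$. The $w_i$ generate $\Lambda$ and lie in $[-tR,tR]^t$. So there are at most $(2tR+1)^{t^2}$ lattices. $\square$

LEMMA 7.4. *If a finite group $Q$ acts by continuous automorphisms on a torus $M$ of dimension at most $d$, then $|H^1(Q,M)|\le|Q|^d$.*

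PROOF. By restriction to Sylow subgroups, see (A.4), it suffices to treat a nontrivial $p$-group. Let $Q_1$ be normal of index $p$. The inflation–restriction sequence gives
$$|H^1(Q,M)|\le|H^1(Q/Q_1,M^{Q_1})|\,|H^1(Q_1,M)|.$$
Since $Q/Q_1$ is cyclic, the first group on the right is a quotient of one closed subgroup of $M$ by another. Its character group is thus a subquotient of $\mathbb Z^d$, and is generated by $d$ elements. It is also killed by $p$, so its order is at most $p^d$. Induction on $|Q|$ completes the proof. $\square$

LEMMA 7.5. *For $0<\epsilon\le1$, there is a list of at most $(2d/\epsilon)^{Cd^2}$ closed subgroups of $U(d)$ such that every finite subgroup is within $\epsilon$ of a conjugate of one of them.*

PROOF. Let $R=\lceil4\pi d/\epsilon\rceil$. Conjugate the finite group $F$ into a group $W$ from Lemma 7.2, and put $A=F\cap T$. The group $F$ normalizes $A$ and acts on $T$ by permuting coordinates, so it normalizes $A_R$. Hence $E=FA_R$ is a closed group, and
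$$\rho(F,E)\le\rho(A,A_R)\le\epsilon,\qquad E\cap T=A_R,\qquad ET=FT.$$

We count the groups $E$ up to conjugacy. There are at most $(2d)^{Cd}$ choices of $W$. By (A.3), the group $Q=FT/T$ is generated by $\lfloor3d/2\rfloor$ elements of $W/T$, which leaves at most $(2d)^{Cd^2}$ choices. By Lemma 7.3, there are at most $(3dR)^{d^2}$ choices of $A_R$.

These data determine the group $FT/A_R$, in which $E/A_R$ is a complement to the normal torus $T/A_R$. By (A.4) and Lemma 7.4, such complements form at most $|Q|^d\le(2d)^{Cd^2}$ classes under conjugation by $T$. Multiplying the four bounds proves the lemma. $\square$

PROOF OF THEOREM 3.1. Let $S\le U(d)$ be closed, connected and semisimple, of rank $r\le d$. Its Cartan matrix determines its simply connected cover. The weights of $\mathbb C^d$, evaluated on the simple coroots, form a $d\times r$ integer matrix that determines the representation. By the representation theory of $\mathfrak{sl}_2$, the entries of this matrix have modulus less than $d$. The entries of a Cartan matrix take five values. So there are at most $(d+1)5^{d^2}(2d)^{d^2}$ conjugacy classes of such $S$. Add a representative of each to the list of Lemma 7.5, and call the result $\mathcal S$.

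Let $H\le U(d)$ be closed. By (A.5), $H=ST_0F$, with $S$ as above, $T_0$ a torus and $F$ finite. Choose a finite subgroup $F_0\le T_0$ with $\rho(F_0,T_0)\le\epsilon$.

Volume comparison in the space of matrices gives an $\epsilon$-dense set $\mathcal U\subset U(d)$ of size at most $(3/\epsilon)^{2d^2}$. Changing a conjugating matrix by $\epsilon$ moves a conjugate by at most $2\epsilon$. Hence each of $S,F_0,F$ is within $3\epsilon$ of some $uEu^{-1}$, with $u\in\mathcal U$ and $E\in\mathcal S$.

Hausdorff distance is subadditive under products of sets of unitary matrices. Thus $H$ is within $10\epsilon$ of one of at most $(|\mathcal U||\mathcal S|)^3$ fixed compact sets. For each of these sets, choose a closed subgroup of $\mathbb G$ within $10\epsilon$ of it, if there is one. This gives
$$N(\mathbb G,20\epsilon)\le(2d/\epsilon)^{Cd^2},$$
and the upper bound follows on rescaling $\epsilon$.

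For the lower bound, let $k=\lfloor d/2\rfloor$. For $u\in SO(k)$, let $H_u$ be the group of order two generated by
$$\begin{pmatrix}0&u\\u'&0\end{pmatrix},$$
with a diagonal entry $1$ added if $d$ is odd. Then $\rho(H_u,H_v)=\|u-v\|_{\rm op}$, and (A.8) applies. $\square$

7.2. *Proof of Theorem* 3.3. We may restrict attention to estimators with values in $[-1,1]$, whose loss is at most $4$. Let $f,f^*\in\mathcal F$ satisfy $\sup|f-f^*|\le n^{-2}$. The two losses differ by at most $4n^{-2}$. By Pinsker's inequality, the two laws of at most $n$ observations differ by at most $n^{-3/2}/(2\sigma)$ in total variation. So, for any estimator and any design, the risks at $f$ and $f^*$ differ by at most
$$\tau=(4+2/\sigma)/n.$$

Let $\mathcal N$ be a $1/(Ln^2)$-net of least size. Given $H$, choose $H^*\in\mathcal N$ within this distance. For $f\in\mathcal F^H$, admissibility gives
$$P_{H^*}f\in\mathcal F^{H^*},\qquad\sup|f-P_{H^*}f|\le n^{-2}.$$
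The same holds with $H$ and $H^*$ exchanged. Applying an estimator designed for $\mathcal F^H$ to the class $\mathcal F^{H^*}$, we obtain
$$\mathcal R_{n-m}(\mathcal F^{H^*})\le\mathcal R_{n-m}(\mathcal F^H)+\tau.$$

For each $H^*\in\mathcal N$, use the first $n-m$ observations to form an estimator $\hat f_{H^*}$ that is minimax over $\mathcal F^{H^*}$ to within $\tau$. If $f_0\in\mathcal F^H$ and $H^*$ is chosen as above, comparison with $P_{H^*}f_0$ gives
$$\mathbb E\|\hat f_{H^*}-f_0\|^2\le\mathcal R_{n-m}(\mathcal F^{H^*})+2\tau\le\mathcal R_{n-m}(\mathcal F^H)+3\tau.$$
Combine these estimators by (A.6), using the remaining $m$ observations. This adds at most $C\log|\mathcal N|/m$ to the risk, and Theorem 3.1 gives $\log|\mathcal N|\ll d^2\log(dLn)$. $\square$

7.3. *Proof of Theorem* 3.5. Both known-group bounds use the projection estimator. For orthonormal $\phi_1,\dots,\phi_D$, it has coefficients $n^{-1}\sum_iy_i\phi_j(x_i)$, and its integrated variance is at most $(1+\sigma^2)D/n$.

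(a) The groups in $\mathcal H$ are the centralizers of the symmetric orthogonal matrices $A$ of trace zero. Put $u_A(x)=\sqrt d\,x'Ax$. A standard Gaussian vector $z$ has independent length and direction, with $\mathbb E|z|^4=d(d+2)$ and $\mathbb E|z|^8\ge d^4$. Moreover,
$$\mathbb E(z'Az)^4=12d^2+48d,\qquad\mathbb E(z'(A-B)z)^2=2\operatorname{tr}\{(A-B)^2\}.$$
It follows that
$$\int u_A^4\,d\mu\le60,\qquad\|u_A-u_B\|^2=\frac{4(d-\operatorname{tr}AB)}{d+2}.\tag{7.2}$$

Suppose first that the group is known. Write $x=(a\cos\vartheta,b\sin\vartheta)$, where $a,b$ are unit vectors in the two eigenspaces of $A$ and $0\le\vartheta\le\pi/2$. An invariant member of $\mathcal F$ is a $1$-Lipschitz function of $t=\sqrt d(\vartheta-\pi/4)$. Also $|t|\le\sqrt d\,|\cos2\vartheta|=|u_A|$. Project onto step functions of $t$, with bins of width $n^{-1/4}$ covering $|t|\le n^{1/4}$. By (7.2), the squared bias is at most $n^{-1/2}+60/n$. The variance is $\ll n^{-1/2}$, which proves the first assertion.

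For the second, the function $g\mapsto\operatorname{tr}(AgBg')$ on $SO(d)$ has mean zero and is $2\sqrt d$-Lipschitz in the Hilbert–Schmidt norm. By (A.8), it exceeds $d/2$ with probability at most $e^{-cd^2}$. A maximal family of matrices with $\operatorname{tr}AB\le d/2$ for all distinct pairs therefore has $N\ge e^{cd^2}$ members. Within this family, $\|u_A-u_B\|\ge1$.

For $0<\delta\le1$, the function $f_A=\delta[u_A/8]$ belongs to $\mathcal F$ and is invariant under the centralizer of $A$. Since $|u-8[u/8]|\le u^2/32$, (7.2) gives $\|u_A-8[u_A/8]\|\le1/4$. Hence
$$\|f_A-f_B\|\ge\delta/16,\qquad\|f_A\|\le\delta.$$
Apply (A.7) with $\delta^2=\min\{1,\sigma^2\log N/(2n)\}$.

(b) Put $k=d/4$ and $a=2kn$. Let $\mathcal F$ consist of the real trigonometric polynomials bounded by $1$ whose frequencies $\xi\in\mathbb Z^{2k}$ satisfy $|\xi|^2<2a^2$. Bernstein's inequality bounds each partial derivative by $2\pi\sqrt2\,a$. Thus (3.1) holds with constant $9k^2n\le n^2$.

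For $b=(b_1,\dots,b_k)$ with $b_j\in\{1,\dots,n\}^k$, put
$$\xi_j=(ae_j,b_j),\qquad H_b=\{x:\xi_1\cdot x=\cdots=\xi_k\cdot x=0\},$$
where $e_1,\dots,e_k$ is the standard basis of $\mathbb Z^k$. Let $\mathcal H$ be the family of all $H_b$.

The $H_b$-invariant frequencies are the integer combinations $\sum m_j\xi_j$, whose squared length is at least $a^2\sum m_j^2$. Those allowed in $\mathcal F$ are exactly $0$ and the $\pm\xi_j$. So $\mathcal F^{H_b}$ lies in a space of dimension $2k+1$, and its minimax risk is $\ll d/n$. Theorem 3.3 with $m=\lfloor n/2\rfloor$ gives the upper bound for the union.

For the lower bound, take
$$f_b(x)=\frac\delta{\sqrt k}\sum_{j=1}^k\cos(2\pi\xi_j\cdot x),\qquad\delta^2=\min\Big(1,\frac{\sigma^2}4\Big)\frac{k^2\log n}n.$$
Since $n\ge d^4$, we have $k\delta^2\le1$, so $f_b\in\mathcal F^{H_b}$. Also $\|f_b\|^2=\delta^2/2$.

Regard $b$ as a word of length $k$ over an alphabet of size $n^k$. Greedy selection gives
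$$N\ge2^{-k}n^{k^2/2}\ge n^{k^2/4}$$
words, any two of which differ in at least $k/2$ places. The corresponding functions have squared distances at least $\delta^2/2$. Now (A.7) gives the result. $\square$

7.4. *Proof of Theorem* 5.1. We use summability of the square roots of prior masses, an idea found in Barron and Cover [3], Walker [28] and Zhang [29]. Let $\Pi$ be the prior with the unnormalized weights (4.1). It is a finite measure, and has the same posterior.

*Partition.* Divide the coefficient space of each model into the cubes of the grid with side $\sigma/\sqrt n$. Call these cells, and let $D_A$ be the dimension of the model containing the cell $A$. If $\zeta$ is standard normal, then
$$\sum_{j\in\mathbb Z}\mathbb P(j\le\sqrt n\,\zeta<j+1)^{1/2}\le2(2\pi n)^{-1/4}\sum_{j\ge0}e^{-j^2/(4n)}\le4n^{1/4}\le n^2.$$
Together with (4.1), this gives
$$\sum_A\Pi(A)^{1/2}n^{D_A}\le\sum_{K\ge1}K^{-2}<2.\tag{7.3}$$

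Let $p_f$ be the density of one observation, put $p_0=p_{f_0}$, and let $h^2(p,q)=1-\int\sqrt{pq}$. For functions bounded by $1$,
$$c\|f-g\|^2\le h^2(p_f,p_g)=\int\big(1-e^{-(f-g)^2/(8\sigma^2)}\big)\,d\mu\le\frac{\|f-g\|^2}{8\sigma^2}.$$
Let $a_A$ be the infimum of $h^2(p,p_0)$ over all mixtures $p$ of densities from $A$. Clipping is a contraction and $h^2$ is convex, so any such mixture satisfies $h^2(p,p_f)\le D_A/(8n)$ for every $f\in A$. The triangle inequality for $h$ then gives $h^2(p_f,p_0)\le2a_A+D_A/(4n)$. With $b_A=na_A+D_A\log n$, we conclude that
$$\|f-f_0\|^2+\frac{D_A\log n}n\ll\frac{b_A}n,\qquad f\in A.\tag{7.4}$$

*Posterior masses.* Put
$$I_A=\int_A\prod_{i=1}^n\frac{p_f}{p_0}(x_i,y_i)\,d\Pi,\qquad I=\sum_AI_A.$$
The ratio $I_A/\Pi(A)$ is a product of $n$ successive predictive densities, each divided by $p_0$. Each predictive density is a mixture from $A$. Successive conditioning gives
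$$\mathbb E\sqrt{I_A}\le\Pi(A)^{1/2}(1-a_A)^n\le\Pi(A)^{1/2}e^{-na_A}.$$
Since $\Pi_n(A)=I_A/I\le\sqrt{I_A/I}$, Jensen's inequality yields
$$\sum_A\Pi_n(A)b_A\le\log\sum_A\Pi_n(A)e^{b_A}\le\log\sum_A\sqrt{I_A}\,e^{b_A}-\tfrac12\log I.$$
Take expectations, and use Jensen's inequality again with (7.3):
$$\mathbb E\sum_A\Pi_n(A)b_A\le\log2-\tfrac12\mathbb E\log I.\tag{7.5}$$

*Passing to the net.* Fix $K$ and any $H\in\mathrm{Sub}(\mathbb G)$. Choose $H^*\in\mathcal N_K$ with $\rho(H,H^*)\le1/(n\ell_K)$. By (2.1),
$$\|v-P_{H^*}v\|\le\|v\|/n,\qquad v\in V_K^H.$$
So $P_{H^*}$ maps $V_K^H$ injectively into $V_K^{H^*}$. By symmetry, the two spaces have the same dimension $D$. Taking $v=P_{K,H}f_0$, we see that $v^*=P_{K,H^*}f_0$ satisfies
$$\|f_0-v^*\|\le\|f_0-P_{K,H}f_0\|+1/n,\qquad\|v^*\|\le1.$$

*The denominator.* Let $B$ be the cell of model $(K,H^*)$ that contains the coefficients of $v^*$. On $B$,
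$$\|f-f_0\|\le\|f_0-v^*\|+\sigma\sqrt{D/n},\qquad|\gamma|^2\le2+2\sigma^2D/n.$$
The second inequality, (4.1) and Theorem 3.1 give
$$\begin{aligned}-\log\Pi(B)&\le4\log K+2\log|\mathcal N_K|+6D\log n+\tfrac D2\log(2\pi n)+\sigma^{-2}+D/n\\&\ll D\log n+d^2\log(dn\ell_K).\end{aligned}$$
Finally, $I\ge I_B$, and Jensen's inequality gives
$$-\mathbb E\log I\le-\log\Pi(B)+\frac n{2\sigma^2}\sup_{f\in B}\|f-f_0\|^2.$$
Insert these bounds in (7.5), apply (7.4), and take the infimum over $K$ and $H$. The bound for $f_{\rm hb}$ follows by convexity. $\square$

## APPENDIX

The following known results were used above.

(A.1) A finite primitive subgroup of $GL_m(\mathbb C)$ has center of index at most $(m+1)!$ when $m>12$. For $m\le12$, the index is bounded by an absolute constant [10].

(A.2) There are at most two finite simple groups of any given order [16]. For a nonabelian finite simple group $X$, the list of Schur multipliers [11] gives $|H^2(X,U(1))|\le|X|$. As $X$ is perfect, $H^2(X^b,U(1))\cong H^2(X,U(1))^b$. The multiplier of $(\mathbb Z/p)^b$ has order $p^{b(b-1)/2}$.

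(A.3) Every finite subgroup of $GL_d(\mathbb C)$ is generated by $\lfloor3d/2\rfloor$ elements [17].

(A.4) Let a finite group $Q$ act on an abelian group $M$. The following facts are in [7], Chapters III, IV and VII.

- The group $H^i(Q,M)$, $i\ge1$, is killed by $|Q|$. Its $p$-primary part embeds in the cohomology of a Sylow $p$-subgroup.
- For $Q_1$ normal in $Q$, the sequence $0\to H^1(Q/Q_1,M^{Q_1})\to H^1(Q,M)\to H^1(Q_1,M)$ is exact.
- If $Q$ is generated by $g$, then $H^1(Q,M)=\ker(\sum_{q\in Q}q)/(g-1)M$.
- In a split extension with kernel $M$ and quotient $Q$, the $M$-conjugacy classes of complements correspond bijectively to $H^1(Q,M)$.

(A.5) The identity component $H^0$ of a compact Lie group $H$ is the product of a closed connected semisimple group and a torus. Moreover, $H=H^0F$ for a finite subgroup $F$; compare [5]. To recall why, let $T$ be a maximal torus and $N$ its normalizer in $H$. Conjugacy of maximal tori gives $H=H^0N$, and $q=|N/T|$ is finite. The extension class in $H^2(N/T,T)$ is killed by $q$. Since $T$ is divisible, the class comes from the finite $q$-torsion subgroup of $T$. Hence $N=TF$ with $F$ finite.

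(A.6) Given functions $f_1,\dots,f_N$ bounded by $1$ and $m$ observations, there is an estimator, not depending on $\mu$, with
$$\mathbb E\|\tilde f-f_0\|^2\le\min_j\|f_j-f_0\|^2+\frac{\beta\log N}m,\qquad\beta=36+4\sigma^2.$$
This is Theorem 4.2 of [14] for squared loss. For Gaussian noise, its hypothesis holds because
$$u\mapsto\exp\{(v^2-u^2)/\beta+2\sigma^2(u-v)^2/\beta^2\}$$
is concave where $|u|\le2$ and $|u-v|\le2$. Indeed, the exponent has second derivative at most $-1/\beta$ and first derivative of modulus at most $6/\beta$.

(A.7) Let $N\ge16$. Suppose that $\|f_i-f_j\|\ge\eta$ for $i\ne j$, and that $n\|f_j\|^2/(2\sigma^2)\le\frac14\log N$ for all $j$. Then every estimator has risk at least $\eta^2/8$ at one of $f_1,\dots,f_N$. This is Fano's inequality; see [26], Chapter 2.

(A.8) Covering $SO(k)$ by operator-norm balls of radius $\epsilon\le2$ requires at least $(c/\epsilon)^{k(k-1)/2}$ balls ([23], Theorem 7). If $d\ge3$ and $\psi$ is $1$-Lipschitz on $SO(d)$ in the Hilbert–Schmidt norm, then $\mathbb P(\psi\ge\mathbb E\psi+t)\le e^{-cdt^2}$ for $t>0$ under Haar measure ([19], Chapter 5).
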